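\documentclass[aip,cha,reprint]{revtex4-2}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{Discretization-induced chaos in the Toda chain: proof of existence and a size-independent power-law bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simulations indicate that split-step integrators make the integrable Toda chain chaotic, with a Lyapunov time $T_\Lambda$ that hardly depends on the number of particles $N$ and diverges as a power of the time step $\tau$. We prove counterparts of these observations for every split-step scheme. For a scheme of order $\nu$, all orbits of bounded amplitude obey $T_\Lambda\ge c\,\tau^{-\nu/5}$ with $c$ independent of $N$. This follows from a convexity property of the exact Toda flow, which forces its deviation vectors to grow at most quadratically in time, uniformly in $N$. We also show that no resonant torus survives the discretization for any $\tau$. For all small $\tau$ outside a countable set, any prescribed open region of phase space contains a periodic point with finite $T_\Lambda$. If $N+1$ is divisible by 2 or 3, any prescribed energy window also carries positive topological entropy.
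\end{abstract}

\maketitle

\begin{quotation}
A computer follows an integrable system in finite time steps, and the resulting map is expected to be weakly chaotic. Perturbation theory is of limited help in testing this expectation. It does not show that chaos is present, and its estimates deteriorate as the system grows. We address both difficulties for the Toda chain. Writing the exact solution as a sum over nonintersecting paths, we bound the rate of numerical chaos by a power of the time step, however long the chain is. Using a transcendence property of the exponential force, we show that no choice of splitting coefficients removes the instability.
\end{quotation}

\section{Introduction}\label{sec:intro}

Most of what is known about the long-time dynamics of nonlinear lattices comes from simulations, in which a discrete map stands in for the Hamiltonian flow. The substitution matters most for integrable models. Their Lyapunov exponents vanish, so any exponential instability seen on the computer is produced by the map. One would like to know whether this instability is really there, and how fast it disappears with the time step $\tau$ in a large system.

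Danieli, Yuzbashyan, Altshuler, Patra, and Flach~\cite{Danieli} studied these questions numerically for the Toda chain with fixed ends (see also Ref.~\onlinecite{BPP}). With two integrators they measured a finite Lyapunov time $T_\Lambda=1/\Lambda$. It was nearly the same for $N=100$, $250$, and $500$, and grew roughly as $\tau^{-\eta}$, with $\eta\approx1.36$ for a second-order scheme. Later numerical work found a similar exponent in the BCS model~\cite{BCS} and examined the Lyapunov spectra of perturbed Toda chains~\cite{PF}.

The rigorous literature does not settle either question. At fixed $N$, symplectic integrators nearly conserve the energy for exponentially long times~\cite{BG}, preserve most invariant tori~\cite{Shang}, and have linearly growing errors near nonresonant tori~\cite{CH,HLW}. The constants in these theorems depend on $N$. The Lieb--Robinson bounds for the Toda lattice~\cite{IST} are uniform in $N$, but they allow exponential growth inside the light cone, and estimates of that type give only $\Lambda=O(1)$. Other large-$N$ results concern the drift of the Toda integrals under perturbation~\cite{GMMP}, or the quasiparticles of the unperturbed chain with random data~\cite{Agg,AN}.

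Here we prove that the instability exists and that it vanishes at least as a power of $\tau$, uniformly in $N$. Let $\Lambda_*$ be the supremum of the Lyapunov exponents over all numerical orbits whose amplitude, defined in Eq.~\eqref{eq:amp}, never exceeds a given $M>1$. For every split-step scheme of order $\nu$ we obtain
\begin{equation}\label{eq:main}
0<\Lambda_*\le CM(M\tau)^{\nu/5}.
\end{equation}
The upper bound holds whenever $M\tau\le c$, with $c$ and $C$ depending only on the scheme. The lower bound holds for each $N$ and all small enough $\tau$ outside a countable set. To our knowledge, neither inequality was known, nor was the polynomial bound on the exact Toda flow that underlies the upper one.

Section~\ref{sec:split} fixes the class of integrators. In Sec.~\ref{sec:toda} we bound the sensitivity of the exact flow to initial conditions, and in Sec.~\ref{sec:upper} we transfer this bound to the integrators. Section~\ref{sec:chaos} establishes the existence of unstable orbits and of positive entropy. We end with what remains open. Technical steps are collected in the Appendices.

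\section{Split-step integration of lattice equations}\label{sec:split}

Let $\Phi^t$ be the flow of $\dot q=p$, $\dot p=f(q)$ on the points $z=(q,p)\in\mathbb R^{2N}$. The kinetic and potential energies separately generate the drift $A_s(q,p)=(q+sp,p)$ and the kick $B_s(q,p)=(q,p+sf(q))$. A split-step scheme is the map
\begin{equation}\label{eq:scheme}
\Psi=B_{b_k\tau}\circ A_{a_k\tau}\circ\dots\circ B_{b_1\tau}\circ A_{a_1\tau},
\end{equation}
where the fixed real coefficients may have either sign and satisfy $\sum_ja_j=\sum_jb_j=1$. The scheme has order $\nu$ if $\Psi-\Phi^\tau=O(\tau^{\nu+1})$. Every scheme has $\nu\ge1$. Leapfrog and $SABA_2$~\cite{LR} have $\nu=2$, and $ABA864$~\cite{Blanes} has $\nu=4$. We assume exact arithmetic.

Along a numerical orbit $z_\ell=\Psi^\ell(z_0)$, the finite-time Lyapunov exponent is
\begin{equation}
\lambda(t)=\frac1t\ln\|D\Psi^\ell(z_0)\|,\qquad t=\ell\tau .
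\end{equation}
The largest Lyapunov exponent $\Lambda=\limsup_{t\to\infty}\lambda(t)$ does not depend on the norm. If $\Psi^\ell(z)=z$, we call the eigenvalues of $D\Psi^\ell(z)$ the multipliers of $z$.

\section{The Toda chain and its tangent flow}\label{sec:toda}

Rescaling $q$ and $p$ removes the anharmonicity parameter of the Toda chain without changing $t$ or $\tau$. We therefore take
\begin{equation}
H=\sum_{n=1}^N\frac{p_n^2}2+\sum_{n=0}^N(X_n-1),\qquad X_n=e^{q_{n+1}-q_n},
\end{equation}
with $q_0=q_{N+1}=0$. The force is $f_n=X_n-X_{n-1}$. We measure the size of a state by its amplitude
\begin{equation}\label{eq:amp}
m(z)=\max_n\max\big(|p_n|,\sqrt{X_n}\big).
\end{equation}
A bound on $m$ is a local condition and allows an extensive total energy. For states with $m\le M$ we measure a deviation vector $w=(\delta q,\delta p)$ by
\begin{equation}
\|w\|=\max_n\max\big(|\delta q_n|,|\delta p_n|/M\big),
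\end{equation}
and we use the induced norms for linear and bilinear maps. Replacing $M$ by $3M$ changes these norms by bounded factors. The constants $c$ and $C$ may change from line to line, but never depend on $N$, $M$, $\tau$, or $t$.

\begin{theorem}\label{th:flow}
If $m(z)\le M$, then for all $t\ge0$
\begin{equation}\label{eq:flow}
\begin{split}
\|D\Phi^t(z)\|&\le C(1+Mt)^2,\\
\|D^2\Phi^t(z)\|&\le C(1+Mt)^4 .
\end{split}
\end{equation}
\end{theorem}

\emph{Proof.} We first treat an open chain of $K$ particles, $\ddot q_n=X_n-X_{n-1}$ with $X_0=X_K=0$. Its Lax matrix $L$ is symmetric and tridiagonal, with diagonal entries $p_n$ and off-diagonal entries $\sqrt{X_n}$. The spectral norm $\|L\|_2$ is conserved and lies between $m$ and $3m$. Hence
\begin{equation}\label{eq:3m}
m(z(t))\le3m(z).
\end{equation}

Integrating the equations of motion twice gives
\begin{equation}\label{eq:qF}
\begin{split}
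q_n(t)&=q_n+tp_n+F_n(z)-F_{n-1}(z),\\
F_n(z)&=\int_0^t(t-s)X_n(s)\,ds ,
\end{split}
\end{equation}
where variables without a time argument are initial values. By Eq.~\eqref{eq:3m},
\begin{equation}\label{eq:Fbound}
0\le F_n(z)\le\tfrac92\,m(z)^2t^2 .
\end{equation}
A bound on a function does not in general bound its derivatives. It does here, because $F_n$ is the logarithm of a partition function whose exponents are linear in $z$.

To see this we use the classical solution of the open chain~\cite{Symes,KS}, recalled in Appendix~\ref{app:minor}:
\begin{equation}\label{eq:minor}
e^{F_n(z)}=e^{-t(p_1+\dots+p_n)}\det{}_n\,e^{tL}.
\end{equation}
Here $\det_n$ is the leading $n\times n$ minor. It equals $\langle\Omega|e^{t\hat L}|\Omega\rangle$, where $\hat L$ is the operator induced by $L$ on states of $n$ free fermions and $\Omega$ has the sites $1,\dots,n$ filled. In the occupation basis, a diagonal element of $\hat L$ is the sum of $p_i$ over the occupied sites. The nonzero off-diagonal elements are $+\sqrt{X_i}$, for a hop across the bond $(i,i+1)$. No minus signs occur, since such a hop does not reorder the fermions.

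The Dyson expansion in the hops is therefore a sum of positive terms, one for each history $\gamma$ of $n$ nonintersecting paths that starts and ends in $\Omega$. Suppose $\gamma$ has $J_i$ hops across bond $i$ and occupies site $i$ for a total time $T_i$. Then
\begin{equation}\label{eq:paths}
\begin{split}
e^{F_n(z)}&=\int e^{Y_\gamma(z)}\,d\gamma,\\
Y_\gamma(z)&=\sum_i\frac{J_i}2(q_{i+1}-q_i)+\sum_iT_ip_i-t\sum_{i\le n}p_i .
\end{split}
\end{equation}
The positive measure $d\gamma$ sums over hop sequences and integrates over ordered hop times. It does not depend on $z$, and $Y_\gamma$ is linear in $z$. In particular, $F_n$ is convex. Expansions of minors in nonintersecting paths go back to Karlin and McGregor~\cite{KM}, and O'Connell~\cite{OC} connected a path model with the Toda lattice. We use the expansion to control the dependence on initial data.

Let $\langle\cdot\rangle$ denote the average with the probability weight $e^{Y_\gamma(z)-F_n(z)}d\gamma$. Take $\|w\|\le1$ and put $Y=Y_\gamma(w)$. Since $m(z\pm w)\le3M$, Eq.~\eqref{eq:Fbound} gives
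\begin{equation}
\langle e^{\pm Y}\rangle=e^{F_n(z\pm w)-F_n(z)}\le e^{\Theta},\qquad\Theta=41M^2t^2 .
\end{equation}
By Markov's inequality, $|Y|$ exceeds $\Theta+1+y$ with probability at most $2e^{-1-y}\le e^{-y}$. It follows that $\langle Y^2\rangle\le(\Theta+3)^2$.

Now $DF_n(z)w=\langle Y\rangle$, while $D^2F_n(z)[w,w']$ is the covariance of $Y_\gamma(w)$ and $Y_\gamma(w')$. The Cauchy--Schwarz inequality yields
\begin{equation}\label{eq:DF}
\|DF_n(z)\|\le\Theta+3,\qquad\|D^2F_n(z)\|\le(\Theta+3)^2 .
\end{equation}
By Eq.~\eqref{eq:qF}, the positions of the open chain obey the bounds \eqref{eq:flow}, with constants independent of $K$. Appendix~\ref{app:fixed} passes to fixed ends and to the momenta. $\square$

No assumption on resonances, level spacings, or randomness of the initial state was needed.

\section{Power-law bound on the Lyapunov time}\label{sec:upper}

We now compare the integrator with the exact flow. The small parameter is $h=M\tau$.

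\begin{theorem}\label{th:upper}
For a scheme of order $\nu$ there are constants $c,C>0$, depending only on the scheme, with the following properties. Let $h\le c$ and $t=\ell\tau$, and suppose $m(z_j)\le M$ for $0\le j<\ell$. Then
\begin{align}
\|z_\ell-\Phi^t(z_0)\|&\le Ch^\nu Mt\,(1+Mt)^2,\label{eq:err}\\
\|D\Psi^\ell(z_0)\|&\le C(1+Mt)^2\exp\big(Ch^{\nu/5}Mt\big).\label{eq:tan}
\end{align}
If $M=4m(z_0)$, the hypothesis on $m(z_j)$ holds automatically for $Mt\le ch^{-\nu}$.
\end{theorem}

\emph{Proof.} For $m(z)\le M$ and $h\le c$, Appendix~\ref{app:local} gives $\|D\Psi(z)\|\le2$ and the one-step estimate
\begin{equation}\label{eq:local}
\|\Psi(z)-\Phi^\tau(z)\|+\|D\Psi(z)-D\Phi^\tau(z)\|\le Ch^{\nu+1}.
\end{equation}
It also shows that $m\le3M$ on the segment joining $\Psi(z)$ and $\Phi^\tau(z)$, so Theorem~\ref{th:flow} applies along that segment.

With $s_j=(\ell-1-j)\tau$ we have the telescoping identity
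\begin{equation}\label{eq:tele}
\Psi^\ell-\Phi^{t}=\sum_{j=0}^{\ell-1}\big(\Phi^{s_j}\circ\Psi-\Phi^{s_j}\circ\Phi^\tau\big)\circ\Psi^j .
\end{equation}
At $z_0$ each term has norm at most $C(1+Mt)^2h^{\nu+1}$. Since $\ell h=Mt$, this proves Eq.~\eqref{eq:err}.

Next we differentiate Eq.~\eqref{eq:tele}. With $y=\Psi(z_j)$ and $y'=\Phi^\tau(z_j)$, the derivative of the bracket at $z_j$ is
\begin{multline}
\big[D\Phi^{s_j}(y)-D\Phi^{s_j}(y')\big]D\Psi(z_j)\\
+D\Phi^{s_j}(y')\big[D\Psi(z_j)-D\Phi^\tau(z_j)\big].
\end{multline}
By Eqs.~\eqref{eq:flow} and \eqref{eq:local}, its norm is at most $Ch^{\nu+1}(1+Ms_j)^4$. Thus $u_\ell=\|D\Psi^\ell(z_0)\|$ satisfies, for some $C_1\ge1$,
\begin{multline}\label{eq:volterra}
u_\ell\le C_1(1+\ell h)^2\\
+C_1h^{\nu+1}\sum_{j<\ell}\big[1+(\ell-j)h\big]^4u_j ,
\end{multline}
and the same holds at all earlier steps. Put $\beta=640C_1h^{\nu/5}$. For $h\le1$,
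\begin{multline}
C_1h^{\nu+1}\sum_{i\ge1}(1+ih)^4e^{-\beta ih}\\
\le C_1h^\nu\int_0^\infty(2+s)^4e^{-\beta s}ds\\
\le C_1h^\nu\Big(\frac{128}\beta+\frac{192}{\beta^5}\Big)\le\frac12 .
\end{multline}
Induction in Eq.~\eqref{eq:volterra} now gives $u_\ell\le2C_1(1+\ell h)^2e^{\beta\ell h}$, which is Eq.~\eqref{eq:tan}.

For the last claim, extend $z$ to an odd periodic chain of $2N+2$ sites as in Appendix~\ref{app:fixed}. Let $\mathcal L(z)$ be its periodic Lax matrix, which has the same form as $L$ with the closing bond in the corners. The flow conserves $\|\mathcal L\|_2$~\cite{Flaschka}, and $m\le\|\mathcal L\|_2\le3m$. By Eq.~\eqref{eq:local}, one numerical step changes $\|\mathcal L\|_2$ by at most $CMh^{\nu+1}$. As long as the earlier amplitudes are at most $M$, we therefore have
\begin{equation}
m(z_\ell)\le3m(z_0)+CM\ell h^{\nu+1}.
\end{equation}
For $M=4m(z_0)$ and $Ch^\nu Mt\le1/4$ the right side is at most $M$, and the claim follows by induction. $\square$

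Taking the logarithm of Eq.~\eqref{eq:tan}, we find
\begin{equation}\label{eq:lambda}
\lambda(t)\le CM(M\tau)^{\nu/5}+\frac{\ln[C(1+Mt)^2]}t .
\end{equation}
This bound has the shape of the curves measured in Ref.~\onlinecite{Danieli}: a decay close to $1/t$, followed by a plateau. For an orbit whose amplitude stays below $M$ it gives
\begin{equation}\label{eq:TL}
T_\Lambda\ge cM^{-1}(M\tau)^{-\nu/5}\qquad\text{for every }N .
\end{equation}
The exponent is $2/5$ for $SABA_2$ and $4/5$ for $ABA864$.

The plateau in Eq.~\eqref{eq:lambda} is reached at $Mt\sim h^{-\nu/5}\ln(1/h)$. For small $h$ this is well inside the window $Mt\le ch^{-\nu}$, where the only hypothesis is on the initial amplitude. In that window the overflow reported in Ref.~\onlinecite{Danieli} cannot occur either. States with $q=0$ and bounded momenta, from which those simulations were prepared, have an amplitude independent of $N$.

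\section{Existence of the induced chaos}\label{sec:chaos}

An upper bound leaves open that a well-chosen scheme could be integrable. We rule this out starting from the periodic orbits. A resonant torus of an integrable map is a continuous family of periodic points. For the discretized Toda chain no such family exists.

\begin{theorem}\label{th:periodic}
Fix a scheme. For every $N$, $\tau>0$, and $\ell\ge1$, the fixed points of $\Psi^\ell$ are isolated. Moreover, there is a countable set $\mathcal E$, depending only on the scheme, such that for $\tau\notin\mathcal E$ no multiplier of any periodic point is a root of unity.
\end{theorem}

Isolation of periodic points has been used before to prove nonintegrability of maps~\cite{CGM}. For transcendental H\'enon maps it is known when the nonlinearity has order of growth below $1/2$~\cite{ABFP}, which excludes the exponential. We rely on a theorem of Ax~\cite{Ax}. Let $y_1,\dots,y_d$, with $d\ge1$, be germs of holomorphic functions of one variable that are linearly independent over $\mathbb Q$ modulo constants. Then the field $\mathbb C(y_1,\dots,y_d,e^{y_1},\dots,e^{y_d})$ has transcendence degree at least $d+1$ over $\mathbb C$.

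\emph{Proof.} A cyclic permutation of the factors in Eq.~\eqref{eq:scheme} conjugates $\Psi$, so it preserves isolation and multipliers. By permuting, dropping trivial factors, and merging neighbors of the same type, we may assume that all $a_j$ and $b_j$ are nonzero. We extend them periodically in $j$.

Let $q^j\in\mathbb C^N$ be the position at the $j$th kick, and put $\mu=\tau^{-2}$. Fixed points of $\Psi^\ell$ correspond to solutions with period $k\ell$ in $j$ of
\begin{equation}\label{eq:per}
\begin{split}
\mu(\mathcal Dq)^j_n&=X^j_n-X^j_{n-1},\\
(\mathcal Dq)^j&=\frac1{b_j}\Big[\frac{q^{j+1}-q^j}{a_{j+1}}-\frac{q^j-q^{j-1}}{a_j}\Big].
\end{split}
\end{equation}
A multiplier equals 1 exactly when the linearized equation has a nonzero solution with the same period, that is, when
\begin{equation}
\Delta=\det\Big[\mu\mathcal D-\bigoplus_jf'(q^j)\Big]=0 .
\end{equation}
Note that $\Delta$ is a polynomial in $\mu$ and the $X^j_n$.

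Consider any nonconstant holomorphic germ $s\mapsto(\mu(s),q(s))$ of solutions of Eq.~\eqref{eq:per}. We claim that $\mu(s)$ is not constant and that $\Delta$ does not vanish identically along the germ.

Among the functions $q^j_n(s)$ choose a basis $y_1,\dots,y_d$ of their rational span modulo constants. The ring $\mathcal R=\mathbb C[\mu,y_1,\dots,y_d]$ contains every $q^j_n$. Equation~\eqref{eq:per} gives $X^j_n=X^j_0+\mu c^j_n$ with $c^j_n\in\mathcal R$, and the fixed ends give
\begin{equation}\label{eq:monic}
\prod_{n=0}^N\big(X^j_0+\mu c^j_n\big)=1 .
\end{equation}
This equation for $X_0^j$ is monic. Hence the ring $\mathcal R'$ generated over $\mathcal R$ by all the $X^j_n$ is integral over $\mathcal R$. It contains $e^{q^j_n}=X^j_0\cdots X^j_{n-1}$, and so it contains every $e^{y_i}$.

If $d\ge1$, Ax's theorem shows that $\mathbb C(\mu,y_1,\dots,y_d)$ has transcendence degree at least $d+1$. If $d=0$, the same holds because $\mu$ is then nonconstant. In both cases $\mu,y_1,\dots,y_d$ are algebraically independent. In particular, $\mu$ is not constant.

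Since $\mathcal R$ is a polynomial ring, sending $\mu$ and all $y_i$ to zero defines a homomorphism $\mathcal R\to\mathbb C$. By the lying-over theorem for integral extensions, it extends to a homomorphism $\chi:\mathcal R'\to\mathbb C$. For each $j$ the numbers $\chi(X^j_n)$ have a common value $\zeta_j$, and $\zeta_j^{N+1}=1$ by Eq.~\eqref{eq:monic}. Thus $\chi$ sends $-f'(q^j)$ to $\zeta_j$ times the tridiagonal matrix with rows $(-1,2,-1)$, whose determinant is $N+1$. Therefore
\begin{equation}
\chi(\Delta)=\prod_j(N+1)\zeta_j^N\ne0 ,
\end{equation}
which proves the claim.

A complex analytic set that contains no nonconstant holomorphic germ is discrete. By the claim, this applies to the solutions of Eq.~\eqref{eq:per} at fixed $\mu$, which proves isolation. It also applies to the set of solutions $(\mu,q)$ with $\Delta=0$, which is therefore countable. Let $\mathcal E$ collect the corresponding values of $\tau$ for all $\ell$ and $N$. A multiplier that is a root of unity equals 1 for a multiple of the period, so it can occur only for $\tau\in\mathcal E$. $\square$

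The classical arguments on the breakup of tori require nondegeneracy of periodic orbits, which is usually assumed as a generic property. Theorem~\ref{th:periodic} supplies it for each given scheme. In Appendix~\ref{app:chaos} we derive two consequences.

\begin{theorem}\label{th:unstable}
Fix a scheme, a size $N$, and a nonempty open set $U\subset\mathbb R^{2N}$. For all small enough $\tau\notin\mathcal E$, the set $U$ contains a periodic point of $\Psi$ with a real multiplier larger than 1, and hence with $\Lambda>0$. Its orbit stays within $o(1)$ of a Toda torus that meets $U$, as $\tau\to0$.
\end{theorem}

Taking for $U$ a small neighborhood of the equilibrium, where $m=1$, gives the lower bound in Eq.~\eqref{eq:main}.

There is also a consequence for conservation laws. If $G$ is a $C^1$ function with $G\circ\Psi=G$, then $DG(z)[D\Psi^\ell(z)-1]=0$ at a periodic point. For $\tau\notin\mathcal E$ this forces $DG(z)=0$. In the setting of Theorem~\ref{th:unstable}, every conserved quantity thus has a critical point in $U$. In particular, no $C^1$-small deformation of the energy, or of any other Toda integral, is exactly conserved.

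\begin{theorem}\label{th:entropy}
Fix a scheme and $0<\varepsilon_1<\varepsilon_2$. There is $\tau_0>0$ with the following property. If $\tau<\tau_0$, $\tau\notin\mathcal E$, and $N+1$ is divisible by 2 or 3, then $\Psi$ has a compact invariant set of positive topological entropy in the region $\varepsilon_1<H/(N+1)<\varepsilon_2$. This set carries an ergodic invariant measure with positive entropy and $\Lambda>0$.
\end{theorem}

Here $\tau_0$ does not depend on $N$. For these chains, chaos in the strict sense of positive entropy is present at arbitrarily low energy density and arbitrarily small time step.

\section{Conclusion}

We have shown that every split-step integrator destroys the integrability of the Toda chain with fixed ends and creates exponentially unstable orbits. The rate of instability is bounded by a power of the time step, uniformly in the length of the chain. The same argument bounds the global error by $Ch^\nu(1+Mt)^3$, again uniformly in the length. The upper bounds use the scheme only through its one-step error, so they extend to any integrator that satisfies Eq.~\eqref{eq:local}.

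Our results stop short of the numerical picture in two respects. First, we do not claim that the exponent $\nu/5$ is optimal. It covers all orbits of bounded amplitude, and for $\nu=2$ it lies well below the value $1.36$ fitted to typical orbits~\cite{Danieli}. Models that treat an integrability-breaking term of size $\epsilon$ as noise predict $\Lambda\sim\epsilon^{2/3}$~\cite{LK,GK}. With $\epsilon=\tau^2$ this would give $4/3$, but that reasoning is heuristic.

Second, our lower bounds are qualitative. They give no rate, exclude countably many time steps, and do not show that the chaotic orbits occupy positive volume. Positive entropy is proved only when $N+1$ is divisible by 2 or 3, while Theorems~\ref{th:flow}--\ref{th:unstable} hold for every $N$.

\appendix

\section{Details on the exact flow}

\subsection{Solution of the open chain}\label{app:minor}

Following Symes~\cite{Symes}, write $e^{tL/2}=QR$, with $Q$ orthogonal and $R$ upper triangular with positive diagonal. The matrix $L(t)=Q^TLQ=RLR^{-1}$ is symmetric and vanishes below the subdiagonal. It is therefore tridiagonal, with
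\begin{equation}
L(t)_{n+1,n}=\sqrt{X_n}\,R_{n+1,n+1}/R_{nn}.
\end{equation}
Set $q_n(t)=q_n+2\ln R_{nn}$ and $p_n(t)=L(t)_{nn}$, so that $L(t)_{n+1,n}=\sqrt{X_n(t)}$.

Differentiating the factorization gives $L(t)/2=Q^T\dot Q+\dot RR^{-1}$. The diagonal of this identity is $\dot q_n=p_n(t)$. Its lower triangle shows that the antisymmetric matrix $Q^T\dot Q$ is tridiagonal with subdiagonal $\sqrt{X_n(t)}/2$. The diagonal of $\dot L(t)=[L(t),Q^T\dot Q]$ then reads $\dot p_n=X_n(t)-X_{n-1}(t)$. We have thus obtained the Toda solution, and it is isospectral.

Finally, $e^{tL}=R^TR$ implies
\begin{equation}
\ln\det{}_n\,e^{tL}=\sum_{i\le n}2\ln R_{ii}=\sum_{i\le n}[q_i(t)-q_i].
\end{equation}
Together with Eq.~\eqref{eq:qF} this is Eq.~\eqref{eq:minor}.

\subsection{Fixed ends and momenta}\label{app:fixed}

Extend a state of the fixed-end chain to all $n\in\mathbb Z$ by $z_{-n}=-z_n$ and $z_{n+2N+2}=z_n$, where here $z_n=(q_n,p_n)$. The extension is linear and preserves $m$ and $\|\cdot\|$. It turns a solution with fixed ends into a solution of the infinite chain, whose amplitude is bounded by energy conservation.

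Restrict the extended initial data to $|n|\le K$ and evolve them as an open chain. By Eq.~\eqref{eq:3m} and the Arzel\`a--Ascoli theorem, any sequence $K\to\infty$ has a subsequence converging, site by site and locally uniformly in $t$, to a solution of the infinite chain with amplitude at most $3m(z)$.

Solutions of bounded amplitude are unique. Indeed, for two of them with the same data, $\rho(t)=\sup_n|q_n(t)-q_n'(t)|$ is locally bounded. It satisfies $\rho(t)\le\mathrm{const}\int_0^t(t-s)\rho(s)ds$, so $\rho=0$. The open chains therefore converge to the fixed-end solution, which inherits Eq.~\eqref{eq:3m}.

Apply Eq.~\eqref{eq:DF}, with $3M$ in place of $M$, on the unit ball around $z$. It bounds the first and second difference quotients of $q_n(t)$ uniformly in $K$. These bounds survive the pointwise limit. Since $\Phi^t$ is smooth, its position components obey Eq.~\eqref{eq:flow}.

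For the momenta, put $r_n=q_{n+1}-q_n$ and let $\delta,\delta'$ be derivatives along two initial deviations of unit norm. Then
\begin{equation}
\delta X_n=X_n\delta r_n,\quad
\delta\delta'X_n=X_n(\delta\delta'r_n+\delta r_n\,\delta'r_n).
\end{equation}
Since $X_n\le9M^2$, the equations of motion give $|\delta\ddot q_n|\le CM^2(1+Mt)^2$ and $|\delta\delta'\ddot q_n|\le CM^2(1+Mt)^4$. By Taylor's formula, any function $\xi(t)$ satisfies
\begin{equation}
\frac{|\dot\xi(t)|}M\le2\sup|\xi|+\frac{\sup|\ddot\xi|}{2M^2},
\end{equation}
with suprema over $[t,t+1/M]$. Choosing $\xi=\delta q_n$ and $\xi=\delta\delta'q_n$ completes the proof of Theorem~\ref{th:flow}.

\section{The error of one step}\label{app:local}

Let $m(z)\le M$. On the complex unit ball around $z$ we have $|p_n|\le2M$ and $|X_n|\le e^2M^2$. Real points of this ball therefore have amplitude at most $3M$, and the vector fields $(p,0)$ and $(0,f)$ have norm at most $15M$ on the whole ball.

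Hence there is $c_0>0$, depending only on $\sum_j(|a_j|+|b_j|)$, with the following property. For complex $\tau$ and $y$ with $|\tau|\le c_0/M$ and $\|y-z\|\le1/2$, both $\Psi(y)$ and $\Phi^\tau(y)$ are holomorphic and lie in the unit ball. Their difference has norm at most 2 and vanishes to order $\nu+1$ at $\tau=0$. The Schwarz lemma bounds it by $2(M|\tau|/c_0)^{\nu+1}$. Cauchy's estimate in $y$ then gives the derivative bound in Eq.~\eqref{eq:local}, as well as $\|D\Psi(z)\|\le2$.

\section{Unstable orbits and entropy}\label{app:chaos}

\subsection{Proof of Theorem~\ref{th:unstable}}

The Toda chain with fixed ends has analytic action-angle variables $(\theta,I)$ on an open dense set, and its frequencies satisfy $\det(\partial\omega/\partial I)\ne0$ on an open dense subset. For $N\ge2$ this is Theorem~1.1 and Corollary~1.2 of Henrici~\cite{Henrici}. For $N=1$ it is shown in the next subsection. We combine it with the Poincar\'e--Birkhoff construction of periodic orbits.

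Choose an open ball $U'$ with closure in $U$. Choose a torus meeting $U'$ on which the determinant is nonzero and the frequencies are rationally independent. Every Toda orbit on this torus is dense in it. By compactness, there is $T_*$ such that every orbit on this torus or a nearby one enters $U'$ before time $T_*$. The frequency map is open there, so some nearby torus $I_0$ satisfies $T\omega(I_0)\in2\pi\mathbb Z^N$ for some $T\ge T_*$.

Let $\ell=\lceil T/\tau\rceil$. As $\tau\to0$, the map $\Psi^\ell$ converges to $\Phi^T$ in $C^1$ on compact sets. Near the torus $I_0$ we can therefore write
\begin{equation}
\Psi^\ell(\theta,I)=\big(\theta+g(\theta,I),\,I+e(\theta,I)\big),
\end{equation}
where $g\to T[\omega(I)-\omega(I_0)]$ and $e\to0$ in $C^1$. For small $\tau$, the implicit function theorem solves $g=0$ by a smooth graph $I=\iota(\theta)$, with $\iota\to I_0$.

The map $\Psi^\ell$ is a product of Hamiltonian flows, so it preserves $\oint p\cdot dq$. The form $I\cdot d\theta-p\cdot dq$ is closed, and a loop on the graph is homotopic to its image within the action-angle domain. Hence $\oint e\cdot d\theta=0$ for every such loop. This means that $e(\theta,\iota(\theta))=\nabla S(\theta)$ for a function $S$ on the $N$-torus.

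The critical points of $S$ are fixed points of $\Psi^\ell$. At such a point, a block column operation gives
\begin{equation}\label{eq:index}
\det(1-D\Psi^\ell)=(-1)^N\det(\partial g/\partial I)\,\det S'' .
\end{equation}
For $\tau\notin\mathcal E$ the left side is nonzero, so $S$ is a Morse function. The torus has Euler characteristic zero, and thus $\det S''$ takes both signs among the critical points. The factor $\det(\partial g/\partial I)$ has a constant sign. So the left side of Eq.~\eqref{eq:index} is negative at some fixed point.

At that point the polynomial $\det(x-D\Psi^\ell)$ is negative for $x=1$ and positive for large $x$. It therefore has a real root above 1. Over one period the numerical orbit stays within $o(1)$ of a Toda orbit on the torus $I_0$. The latter enters $U'$, so the former has a point in $U$. $\square$

\subsection{Proof of Theorem~\ref{th:entropy}}

If $N+1$ is even, set $\kappa=1$ and let $(q_0,q_1,\dots)$ repeat the pattern $(0,u,0,-u)$. If $N+1$ is divisible by 3, set $\kappa=2$ and use the pattern $(0,u,-u)$. Give the momenta the same pattern with $v$ in place of $u$. Drifts and kicks preserve these planes. On them $\Psi$ reduces to the map $\psi$ obtained by applying the same scheme to
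\begin{equation}\label{eq:osc}
\dot u=v,\qquad\dot v=e^{-\kappa u}-e^u .
\end{equation}
The energy $E$ of this oscillator, measured from its minimum, satisfies $H/(N+1)=\kappa E/(\kappa+1)$. The reduced problem is thus independent of $N$. The map $\psi$ preserves area and extends to a biholomorphic map of $\mathbb C^2$. Its multipliers are among those of $\Psi$.

The potential of Eq.~\eqref{eq:osc} is convex and grows exponentially on both sides, so the period is $O(E^{-1/2}\ln E)$ for large $E$. The frequency $\omega(I)$ is therefore analytic and nonconstant, and the zeros of $\omega'$ are isolated. Choose a closed annulus inside the given energy window on which $\omega'\ne0$. There,
\begin{equation}
\psi(\theta,I)=(\theta+\tau\omega(I),I)+O(\tau^2)
\end{equation}
uniformly on a complex neighborhood. For small $\tau$ this is a monotone twist map. Moser's small twist theorem~\cite{SM} provides two invariant analytic graphs with different rotation numbers, which bound a compact invariant annulus.

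Suppose that $\psi$ has zero topological entropy on this annulus. Angenent~\cite{Angenent} proved that an area-preserving monotone twist map of an annulus with zero entropy has a homotopically nontrivial invariant circle for every rotation number strictly between those of the boundaries. Take such a circle with a rational rotation number. By Birkhoff's theorem~\cite{KH} it is a Lipschitz graph over $\theta$.

Some iterate $\psi^\ell$ has fixed points on the circle, and by Theorem~\ref{th:periodic} there are finitely many. Consider the arc between two consecutive ones, $z_-$ and $z_+$, which may coincide. With suitable labeling, all its points tend to $z_+$ under forward iteration and to $z_-$ under backward iteration.

Both $z_\pm$ are saddles. Otherwise, since $\tau\notin\mathcal E$, the matrix $D\psi^\ell$ at one of them would be conjugate to an irrational rotation. Such a matrix preserves no proper nonempty closed set of directions. But the limiting directions of chords of the invariant circle at that point form such a set, because the graph is Lipschitz.

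The arc therefore lies both in the unstable manifold of the saddle $z_-$ and in the stable manifold of the saddle $z_+$. By Ushiki's theorem~\cite{Ushiki}, no such arc exists for a map that extends biholomorphically to $\mathbb C^2$. This contradiction shows that the topological entropy is positive. The variational principle gives an ergodic measure of positive entropy, and by Ruelle's inequality its largest Lyapunov exponent is positive~\cite{KH}. $\square$

\subsection{Absence of saddle connections}

For completeness we prove Ushiki's theorem in the form just used. The complex unstable manifold of $z_-$ and stable manifold of $z_+$ have Poincar\'e parametrizations $P_-,P_+:\mathbb C\to\mathbb C^2$. These are injective holomorphic immersions with $P_\pm(0)=z_\pm$ and
\begin{equation}
\psi^\ell(P_\pm(x))=P_\pm(\sigma_\pm x),\qquad|\sigma_+|<1<|\sigma_-| .
\end{equation}
If there is a common arc, the analytic set $\{(x,y):P_-(x)=P_+(y)\}$ is uncountable and has nonisolated points. At each of these the two curves coincide locally. The nonisolated points thus form the graph of a holomorphic function $\varphi$ on an open set $V\subset\mathbb C$, with $\varphi(\sigma_-x)=\sigma_+\varphi(x)$. The graph is closed, so $|\varphi|\to\infty$ at the boundary of $V$. If $\varphi(x)=0$, then $P_-(x)$ is a fixed point, and so $x=0$.

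Extend $1/\varphi$ by zero outside $V$. The result is continuous on $\mathbb C\setminus\{0\}$ and holomorphic wherever it is nonzero. By Rad\'o's theorem it is holomorphic on all of $\mathbb C\setminus\{0\}$. The scaling relation reduces its Laurent series to one term $\alpha x^r$, with $\alpha\ne0$ and $r\ge1$. Then $P_-(x)=P_+(\alpha^{-1}x^{-r})\to z_+$ as $x\to\infty$. So $P_-$ is a bounded nonconstant entire map, which contradicts Liouville's theorem.

\end{document}
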